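# The Lucas–Washburn law in disordered porous solids: exact results for the mean-field lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze spontaneous imbibition in the three-dimensional mean-field lattice gas that Leoni, Kierlik, Rosinberg and Tarjus studied numerically for helium in aerogels. For any statistically homogeneous solid with a connected pore space, and at any temperature, we prove that the time-averaged height of the front lies between two multiples of $\sqrt{\sigma t}$, where $\sigma$ is the conductivity of the pore network. The Lucas–Washburn law therefore holds exactly when $\sigma>0$, even in the presence of hysteresis and avalanches. The local fluid states lie between the adsorption and desorption states. Outside the hysteresis loop they coincide with the adsorption states and obey Darcy's law. Inside the loop, an example shows that the correspondence can fail. We also obtain square-root laws for the precursor zone and, under stated conditions, for the front width and the uptake.

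## I. Introduction

Our subject is the long-time behavior of a liquid invading a disordered solid. Leoni, Kierlik, Rosinberg and Tarjus [1] studied this process in model aerogels by integrating the dynamic mean-field theory of a lattice gas [2]. They observed precursor films, a front broadening roughly as $\sqrt t$, and configurations very close to those of a quasi-static adsorption experiment. The Lucas–Washburn (LW) law [3] was approximately obeyed, but at 95% porosity the best exponents were 0.46 for the front and 0.47 for the uptake. They could not decide whether this slowing down is a transient or a lasting effect of the gel structure.

Related results rest on approximations or concern other models. For a single slit, Ref. [4] gives a coarse-grained argument for the LW law. Phase-field models predict a width exponent near 0.3 [5]. The value 1/2 measured in Vycor [6] has been explained by a scaling theory and simulations of pore networks [7]. At the macroscopic level, $\sqrt t$ scaling follows from Richards' equation [8], for which a formal kinetic derivation was recently proposed [9]. Rigorous diffusive limits exist for exclusion processes without attraction on random clusters [10], and for special one-dimensional bistable lattices [11]. We know of no proof of the LW law for the model of Ref. [1]. The obstacles are that its free energy has many local minima and its dynamics has no comparison principle.

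Our main result requires neither convexity nor a comparison principle for the dynamics. Let $z_\theta(t)$ be the height at which the density profile first falls to $\theta$, where $\theta$ lies between the initial density and the density adsorbed at the reservoir's chemical potential. If $\sigma>0$, then for all large $t$

$$c_\theta\sqrt{\sigma t}\;\le\;\frac2t\int_{t/2}^t z_\theta(s)\,ds\;\le\;C_\theta\sqrt{\sigma t}. \tag{1}$$

The constants depend on the solid only through its porosity and adsorption isotherm. If $\sigma=0$, then $z_\theta=o(\sqrt t)$.

The proof compares an upper bound on the dissipation with a lower bound obtained by averaging the chemical potential along an electrical current. Time-averaged dissipation bounds are in the spirit of Kohn and Otto [12], and localized energy balances in that of Gallay and Slijepčević [13]. Deducing local equilibrium from small dissipation goes back to Ref. [14].

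Section II defines the model, Sec. III contains the results and most proofs, and Sec. IV summarizes them. The macroscopic equation is derived in the Appendix.

## II. Model and theory

We use the bcc lattice, in units where the neighbors of a site lie at $(\pm\frac12,\pm\frac12,\pm1)$. Each integer height $z$ carries a layer with one site per unit area.

The solid is a random set of sites with a translation-invariant, ergodic law, and $\mathbb E$ denotes the average over it. We assume that the empty sites form exactly one infinite cluster $\mathcal C$. Closed pores do not interact with $\mathcal C$ and are counted as solid. Let $\eta_i$ be the indicator of $\mathcal C$ and $\phi=\mathbb E\eta_i$. A *bond* $ij$ is a pair of neighbors in $\mathcal C$, oriented upward. Periodic solids are included by giving them a random shift. This covers the samples of Ref. [1], continued to infinite height by the mirror construction used there.

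We set $\rho_i=0$ off $\mathcal C$. At pore sites with $z_i>0$,

$$\dot\rho_i=-\sum_{j/i}J_{ij},\qquad J_{ij}=w_{ij}\rho_i(1-\rho_j)-w_{ji}\rho_j(1-\rho_i), \tag{2}$$

$$w_{ij}=\min\{1,e^{\beta(E_i-E_j)}\},\qquad E_i=-w_{ff}\sum_{j/i}\rho_j-w_{sf}m_i .$$

Here $j/i$ runs over the neighbors in $\mathcal C$, $m_i$ counts the solid neighbors, $w_{ff}>0$, and $\beta=1/k_BT$.

Pore sites with $z_i\le0$ form the reservoir. There we freeze both $\rho_i$ and $E_i$ at their values in a bulk fluid of chemical potential $\mu_R$. All other pore sites start at a common density $\rho_{\rm in}\in(0,1)$. In Ref. [1] these two fluids are the saturated liquid and vapor. The vector field in Eq. (2) is Lipschitz in the supremum norm and satisfies $-8\rho_i\le\dot\rho_i\le8(1-\rho_i)$. There is thus a unique global solution, which stays away from 0 and 1 on bounded time intervals.

The positive constants $c,C$ depend only on $\beta w_{ff}$, $\beta w_{sf}$ and the reservoir. Primed constants may also depend on the solid and on the levels considered.

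We encode the local chemical potential in a bounded variable $u_i$:

$$\nu_i=\beta(\mu_i-\mu_R)=\ln\frac{\rho_i}{1-\rho_i}+\beta(E_i-\mu_R),\qquad u_i=F(\nu_i),\qquad F(\nu)=\frac1{1+e^{-\nu}} .$$

In the reservoir $u_i=\frac12$. With $y_i=e^{\beta(E_i-\mu_R)}$ and $N_i=1-\rho_i+\rho_iy_i$, we have $u_i=\rho_iy_i/N_i$ and $w_{ij}=y_i/\max(y_i,y_j)$. Hence

$$J_{ij}=a_{ij}(u_i-u_j),\qquad a_{ij}=\frac{N_iN_j}{\max(y_i,y_j)}\in[c,C]. \tag{3}$$

A *static state* at level $u$ is a solution, on all of $\mathcal C$ and without reservoir, of

$$\rho=\mathcal M_u\rho,\qquad(\mathcal M_u\rho)_i=\frac{u}{u+(1-u)y_i}.$$

The map $\mathcal M_u$ increases with $\rho$ and $u$, which is the no-passing property [15]. Iterating it from $0$ and from $1$ gives the least and greatest static states, $\rho^-(u)$ and $\rho^+(u)$. These are the states of quasi-static adsorption and desorption in the infinite solid.

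Their mean densities $R_\pm(u)=\mathbb E\rho^\pm_i(u)$ are the two isotherms. Since $\partial_u\mathcal M_u\ge c$, both increase with slope at least $c\phi$. As monotone limits of continuous functions, $R_-$ is left-continuous and $R_+$ is right-continuous. We call $u$ *reversible* if $R_-(u)=R_+(u)=:R(u)$. Both isotherms are then continuous at $u$. Throughout we assume

$$\theta_0:=\phi\rho_{\rm in}<\theta_s:=R_-(\tfrac12).$$

We next define the conductivity. A field is *stationary* if it is a translation-covariant function of the solid. Stationary bond fields carry the scalar product $(B,B')=\mathbb E\sum_jB_{0j}B'_{0j}$, summed over the upward bonds at the origin. For a vector $\mathbf e$, put $\hat{\mathbf e}_{ij}=\mathbf e\cdot(j-i)$. Stationary conductances $a$ have the effective tensor

$$\mathbf e\cdot K[a]\,\mathbf e=\inf_\psi\big(a(\hat{\mathbf e}+\nabla\psi),\,\hat{\mathbf e}+\nabla\psi\big), \tag{4}$$

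where $\psi$ is bounded and stationary and $(\nabla\psi)_{ij}=\psi_j-\psi_i$. The purely geometric quantity in Eq. (1) is $\sigma=K[1]_{zz}$. For a periodic solid $K[1]$ is positive definite, because paths in $\mathcal C$ join each pore site to its periodic images.

Let $\mathcal P$ be the closure of the gradients. Its orthogonal complement $\mathcal S$ consists of the divergence-free flows. If $\sigma>0$, projecting $\hat{\mathbf e}_z/\sigma$ on $\mathcal S$ gives a flow $I$ with

$$\|I\|^2=1/\sigma,\qquad \mathbb E\Theta_i=1,\qquad\text{where }\Theta_i=\sum_{j\text{ above }i}I_{ij}. \tag{5}$$

Finally we define the observables. Let $i(n)$ be any site of layer $n$. Fix a nondecreasing integer slab thickness $b=b(t)\to\infty$ with $b=o(\sqrt t)$. For integer $z\ge0$ set

$$\rho(z,t)=\frac1b\sum_{n=z+1}^{z+b}\mathbb E\rho_{i(n)}(t),\qquad z_\theta(t)=\min\{z:\rho(z,t)\le\theta\}.$$

The uptake $\Gamma(t)$ is the mean net mass per unit area that has left the reservoir.

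The symbol $\sum^\circ$ denotes a sum per unit area: we take the mean contribution of $i(n)$, or of its upward bonds, and sum over $n$. Site sums run over $z_i>0$ and bond sums over $z_i\ge0$. Horizontal translation invariance permits summation by parts in $\sum^\circ$. We measure the dissipation below height $z$ by

$$D(z,t)={\sum_{z_i\le z}}^{\!\circ}\,(u_i-u_j)^2 .$$

## III. Results and discussion

We begin with a local free-energy balance. A prime on a sum restricts it to $z_j>0$. Define

$$\omega_i=\rho_i\ln\rho_i+(1-\rho_i)\ln(1-\rho_i)+\beta\rho_i(E_i-\mu_R)+\tfrac12\beta w_{ff}\,\rho_i{\sum_{j/i}}'\rho_j ,$$

and let $q_{ij}=J_{ij}(\nu_i-\nu_j)$. By Eq. (3), $q_{ij}\ge c(u_i-u_j)^2$.

**Lemma 1.** *For positive summable weights with $\frac12\le\varphi_i/\varphi_j\le2$ on bonds,*

$$\frac d{dt}\sum\varphi_i\omega_i\le-\frac14\sum\varphi_iq_{ij}+C\sum\frac{(\varphi_i-\varphi_j)^2}{\varphi_i}. \tag{6}$$

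*The same holds with $\sum^\circ$ for horizontally stationary weights.*

*Proof.* Put $r_i=\frac12\beta w_{ff}\sum'_{j/i}(\varphi_i-\varphi_j)\rho_j$ for $z_i>0$, and $r_i=0$ in the reservoir, where also $\nu_i=0$. The left side equals

$$\sum(\varphi_i\nu_i+r_i)\dot\rho_i=-\sum J_{ij}(\varphi_i\nu_i-\varphi_j\nu_j+r_i-r_j).$$

On each bond, let $\tilde\nu$ be the point between $\nu_i$ and $\nu_j$ closest to zero, and write

$$\varphi_i\nu_i-\varphi_j\nu_j=\varphi_i(\nu_i-\tilde\nu)+\varphi_j(\tilde\nu-\nu_j)+\tilde\nu(\varphi_i-\varphi_j).$$

The first two terms, multiplied by $J_{ij}$, give at least $\varphi_iq_{ij}/2$. Since $F'(\nu)\le e^{-|\nu|}$, the mean value theorem gives $J_{ij}^2\le Ce^{-|\tilde\nu|}q_{ij}$. Thus $(1+\tilde\nu^2)J_{ij}^2\le Cq_{ij}$, and Young's inequality applied to the remaining terms yields Eq. (6). ∎

Given $\sigma'>\sigma$, choose a bounded stationary $\psi\le0$ with $\|\hat{\mathbf e}_z+\nabla\psi\|^2\le\sigma'$, and put $\tilde z_i=z_i+\psi_i$. Take $\varphi_i=e^{-\tilde z_i/X}$ and integrate Eq. (6). Since $|\omega_i|\le C$, for all large $X$ we obtain

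$$\int_0^tD(2X,s)\,ds\le C\Big(X+\frac{\sigma't}{X}\Big). \tag{7}$$

For fixed $\lambda$ and $M$, call a time $s\in[t/2,t]$ *good* if $D(\lambda\sqrt t,s)\le M/\sqrt t$. By Eq. (7), the other times have measure at most $C'_\lambda t/M$.

We can now identify the local states.

**Theorem 1.** *Take heights $z_k$ and times $t_k\to\infty$ with $D(z_k+b,t_k)\to0$. View the system from $i(n)$, with $n$ uniform in $\{z_k+1,\dots,z_k+b\}$. Along a subsequence the law of $(\eta,\rho)$ converges. In the limit, $\rho$ is a static state at a random level $U$ that is independent of the solid. In particular $\rho^-(U)\le\rho\le\rho^+(U)$ at every site, and*

$$\mathbb ER_-(U)\le\lim\rho(z_k,t_k)\le\mathbb ER_+(U). \tag{8}$$

*Proof.* The configuration space is compact in the product topology, so limit laws exist. They are translation invariant because $b\to\infty$, and the law of $\eta$ is unchanged.

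Each $u_i$ is a continuous function of finitely many coordinates. In the limit, therefore, $u_i=u_j$ on every bond. As $\mathcal C$ is connected, all $u_i$ equal one translation-invariant variable $U$, and $\rho=\mathcal M_U\rho$.

For bounded $g$, the conditional mean $\mathbb E[g(U)\mid\eta]$ is an invariant function of $\eta$, hence constant by ergodicity. This proves the independence, and Eq. (8) follows. ∎

The hypothesis holds at good times, at all heights up to $\lambda\sqrt t-b$. At reversible levels the theorem proves the correspondence seen in Ref. [1].

Inside the loop, equality with $\rho^-$ can fail even when the adsorption isotherm is smooth up to and beyond saturation.

**Example.** Let the pores be the sites with $2x+2y+z\equiv0$ or $3\pmod4$, which form a diamond lattice. Each has four solid neighbors, two pore neighbors above and two below. Take $\beta w_{ff}=5$, $w_{sf}=\frac34w_{ff}$ and saturated liquid in the reservoir, so that $\mu_R=-4w_{ff}$. The solution depends only on the layer, and

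$$\rho_n=F(\nu_n-5+10\rho_{n-1}+10\rho_{n+1}).$$

For $\nu\le1$, the map $\rho\mapsto F(\nu-5+20\rho)$ is a contraction of $[0,0.05]$, since $F(-3)<0.05$ and $20F'(-3)<1$. The adsorption state is thus smooth in $\nu$ and has site density at most $0.05$.

During imbibition, $|u_n-\frac12|^2\le nD(n,s)$. At good times this gives $|\nu_n|\le1$ up to a height of order $\sqrt t/M$. In this zone $\rho_{n-1}\ge0.9$ implies $\rho_n\ge F(3)>0.9$. By induction from the reservoir, the whole zone is filled with liquid.

We now turn to the time dependence. For $\theta_0<\theta<\theta_s$ define

$$\gamma_\theta=\sup_{0<u<1/2}\Big(\frac12-u\Big)\Big(1-\frac{\theta}{R_-(u)}\Big).$$

It is positive because $R_-$ is left-continuous.

**Theorem 2.** *Let $\theta_0<\theta<\theta_s$.*

*(a) For every $\sigma\ge0$,*

$$\limsup_{t\to\infty}\frac{z_\theta(t)}{\sqrt t}\le\frac{C\sqrt\sigma}{\theta-\theta_0},\qquad\limsup_{t\to\infty}\frac{|\Gamma(t)|}{\sqrt t}\le C\sqrt\sigma .$$

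*(b) If $\sigma>0$ and $0<\delta\le1$, then for all large $t$ the times $s\in[t/2,t]$ with $z_\theta(s)\le\delta\sqrt{\sigma t}$ have measure at most $C\delta t/\gamma_\theta^2$.*

*Consequently Eq. (1) holds with $c_\theta=c\gamma_\theta^2$ and $C_\theta=C/(\theta-\theta_0)$.*

*Proof of (a).* Mass conservation reads

$$\frac d{dt}{\sum}^\circ\Psi_i\rho_i={\sum}^\circ J_{ij}(\Psi_j-\Psi_i)+{\sum_{z_i=0}}^{\!\circ}\,\Psi_iJ_{ij}. \tag{9}$$

Let $X\ge\sqrt{\sigma't}$ and $\Psi_i=\Psi(\tilde z_i)$, where $\Psi$ has Lipschitz constant $1/X$ and vanishes above $3X/2$. By the Cauchy–Schwarz inequality and Eq. (7), the time integral of the first term on the right is bounded in modulus by

$$C\,X^{1/2}(\sigma't/X)^{1/2}=C\sqrt{\sigma't}.$$

For the uptake, take $\Psi(y)=\min\{1,(1-y/X)_+\}$ and $X=\sqrt{\sigma't}$. The last term of Eq. (9) is then $\dot\Gamma$, so $|\Gamma(t)|\le C\sqrt{\sigma't}$ for large $t$.

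For the front, let $\Lambda(y)=(\min\{y,X-y\})_+/X$ and $\Psi(y)=b^{-1}\sum_{k=1}^b\Lambda(y-k)$. The last term of Eq. (9) now vanishes. Replacing $\tilde z_i$ by $z_i$ changes $\sum^\circ\Psi_i\rho_i$ by $O(1)$. If $z_\theta(t)\ge X$, we therefore have

$$\tfrac14(\theta-\theta_0)X-O(1)\le\sum_z\Lambda(z)\,[\rho(z,t)-\theta_0]\le C\sqrt{\sigma't}+O(1).$$

This is impossible for large $t$ when $X$ is a large enough multiple of $\sqrt{\sigma't}/(\theta-\theta_0)$. Letting $\sigma'\downarrow\sigma$ proves (a).

*Proof of (b).* For a Lipschitz function $g$, define the current-weighted average $G_n=\mathbb E[\Theta_{i(n)}g(u_{i(n)})]$. Then $G_0=g(\frac12)$. The flow $I$ leaving a site upward equals the flow entering it from below. Hence, for $m<n$,

$$G_n-G_m={\sum_{m\le z_i<n}}^{\!\!\!\circ}\;I_{ij}\,[g(u_j)-g(u_i)], \tag{10}$$

and by Eq. (5)

$$|G_n-G_m|\le\mathrm{Lip}(g)\sqrt{(n-m)D(n,t)/\sigma}. \tag{11}$$

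In the situation of Theorem 1, the slab average of $G_n$ tends to $\mathbb E\Theta\,\mathbb Eg(U)=\mathbb Eg(U)$. To see this, approximate $\Theta$ in $L^1$ by local functions of the solid, whose law is fixed, and use the independence of $U$.

We claim that

$$\liminf_{t\to\infty}\;(z_\theta+b)\,D(z_\theta+b,t)\ge\sigma\gamma_\theta^2. \tag{12}$$

Along any sequence on which the product has a finite limit, $D\to0$, so Theorem 1 applies at height $z_\theta$. It gives $\mathbb ER_-(U)\le\theta$, and therefore

$$\mathrm{Prob}(U<u)\ge1-\theta/R_-(u). \tag{13}$$

For $g(u)=(\frac12-u)_+$ this implies $\mathbb Eg(U)\ge\gamma_\theta$, while $G_0=0$. Equation (11) proves the claim.

Now put $\ell=\sqrt{\sigma t}$. For large $t$, Eq. (12) shows that $z_\theta(s)\le\delta\ell$ forces $D(2\ell,s)\ge\sigma\gamma_\theta^2/(4\delta\ell)$. On the other hand, Eq. (7) with $\sigma'=2\sigma$ gives $\int_0^tD(2\ell,s)\,ds\le C\ell$. Markov's inequality completes the proof. ∎

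The front position $h(t)$ of Ref. [1] lies between $z_{0.8}$ and $z_{0.5}$. It thus obeys the LW law in any conducting gel whose adsorption isotherm exceeds $0.8$ at saturation. This holds even if the isotherm has a jump. In such a gel the exponent 0.46 cannot be asymptotic.

The same method applies to the rest of the profile. We say that $Y$ is *of order $\sqrt t$* if $Y(s)=O(\sqrt s)$ and the following lower bound holds. For each $\delta>0$ there is $c'_\delta>0$ such that, for all large $t$, $Y\ge c'_\delta\sqrt t$ on $[t/2,t]$ outside a set of measure $\delta t$.

**Theorem 3.** *Assume $\sigma>0$.*

*(a) Let $u_1<u_2\le\frac12$ and $R_-(u_1)>\theta_0$. For large enough $\lambda$, the number $V(s)$ per unit area of pore sites with $z_i\le\lambda\sqrt s$ and $u_1<u_i<u_2$ is of order $\sqrt t$.*

*(b) Let $\Delta=\sup_u(R_+-R_-)$. If $\theta_0<\theta<\theta'<\theta_s$ and $\theta'-\theta>\Delta$, the width $W=z_\theta-z_{\theta'}$ is of order $\sqrt t$.*

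*(c) There is $\rho_*>0$ such that $\liminf\Gamma(t)/\sqrt t>0$ whenever $\rho_{\rm in}\le\rho_*$.*

*Proof of (a).* Fix $\theta\in(\theta_0,R_-(u_1))$. By Theorem 2, we can choose $\lambda$ with $z_\theta(s)+b\le\lambda\sqrt s$ for large $s$. Put $p=1-\theta/R_-(u_1)$ and $\kappa=(u_2-u_1)/3$. Let $g$ equal 1 below $u_1+\kappa$ and 0 above $u_2-\kappa$, and be linear in between.

Then $G_0=0$. By Eq. (13), the slab average of $G_n$ at $z_\theta$ exceeds $p/2$ at all sufficiently late good times.

A bond contributes to Eq. (10) only if $u_i\in(u_1,u_2)$ or $|u_i-u_j|\ge\kappa$. There are at most $4V+D/\kappa^2$ such bonds per unit area, with $D\le M/\sqrt t$. For any cutoff $I_0$, the Cauchy–Schwarz inequality gives

$$\Big(\frac{p\kappa}2\Big)^2\le\frac M{\sqrt t}\Big[I_0^2\Big(4V+\frac D{\kappa^2}\Big)+\lambda\sqrt t\,\big\|I\,1_{|I|>I_0}\big\|^2\Big].$$

Choose $I_0$ so that the last term contributes less than half of the left side. Then $V\ge c'_M\sqrt t$, and $M$ is arbitrary.

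*Proof of (b).* Suppose that $(W+b)D(z_\theta+b,t)\to0$ along a sequence. Theorem 1 gives limiting levels $U$ at $z_\theta$ and $U'$ at $z_{\theta'}$. By Eq. (11) they have the same law.

Equation (12) excludes $z_{\theta'}=0$ for large $t$. Since consecutive slab averages differ by at most $1/b$, we have $\rho(z_{\theta'},t)\ge\theta'-1/b$. Equation (8) then gives

$$\theta'-\theta\le\mathbb E[R_+(U)-R_-(U)]\le\Delta,$$

a contradiction. Thus $(W+b)D\ge c'$ for large $t$, and $W\ge c'\sqrt t/M-b$ at good times. The upper bound follows from Theorem 2.

*Proof of (c).* Take $\theta=\theta_s/2$ and $\rho_{\rm in}\le\theta/2$. Theorem 2(a) and Eq. (12) give $D(\lambda\sqrt s,s)\ge c'/\sqrt s$ for all large $s$, with $\lambda$ and $c'$ independent of $\rho_{\rm in}$.

For large $A$, put $X=e^{A/2}\sqrt t$ and $\varphi_i=\Psi_i=e^{-z_i/X}$. Add $A$ times Eq. (9) to Eq. (6) and use Young's inequality:

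$$\frac d{dt}{\sum}^\circ\varphi_i(\omega_i+A\rho_i)\le A\dot\Gamma-\frac18{\sum}^\circ\varphi_iq_{ij}+\frac{CA^2}X .$$

At all times $\omega_i+A\rho_i\ge\rho_i\ln\rho_i+(A-C)\rho_i\ge-Ce^{-A}$. Initially this quantity is at most $(A+C)\rho_{\rm in}$. If $\rho_{\rm in}\le e^{-A}$, integration at fixed $X$ gives

$$A\,\Gamma(t)\ge\big(c''-CA^2e^{-A/2}\big)\sqrt t,$$

where $c''>0$ does not depend on $A$. It remains to fix $A$ large. ∎

When $u_1$ and $u_2$ lie in the film regime, part (a) says that the precursor zone has a thickness of order $\sqrt t$. Part (b) gives the width exponent 1/2 whenever the vertical opening of the loop is smaller than the density interval that defines the front. Both statements hold at infinite lateral size.

Finally, outside the loop we can derive the macroscopic equation itself. Put $x=\epsilon i$ and $\tau=\epsilon^2t$, and regard lattice fields as piecewise constant functions of $x$. Let $a(u)$ be the conductances (3) in the state $\rho^-(u)$, and let $K(u)=K[a(u)]$.

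**Theorem 4.** *Assume that $K[1]$ is positive definite.*

*(a) For almost every solid, each sequence $\epsilon\to0$ has a subsequence along which $\rho_i$, $\eta_iu_i/\phi$ and the rescaled current converge weakly, to $n$, $\bar u$ and $\mathbf J$. In $z>0$ they satisfy $\partial_\tau n+\operatorname{div}\mathbf J=0$. On the set $\mathcal A$ where $n$ is the density of a reversible level, $\rho_i-\rho_i^-(\bar u)\to0$ in $L^1_{\rm loc}$, and*

$$n=R(\bar u),\qquad\mathbf J=-K(\bar u)\nabla\bar u. \tag{14}$$

*(b) If all levels in some interval $[u_1,u_2]$ are reversible, with $u_1<u_2\le\frac12$ and $R(u_1)\ge\theta_0$, then $\liminf\Gamma(t)/\sqrt t>0$.*

*(c) Suppose that all levels are reversible, and that the solid is periodic or its law has cubic symmetry. Then the limit is unique and $\bar u=f(z/\sqrt\tau)$, where*

$$(K_{zz}(f)f')'+\tfrac12\xi\,R(f)'=0,\qquad f(0)=\tfrac12,\qquad R(f(\infty))=\theta_0 . \tag{15}$$

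*The function $f(\xi)$ decreases strictly until it reaches its limit, and*

$$\Gamma(t)/\sqrt t\to S=\int_0^\infty[R(f)-\theta_0]\,d\xi .$$

The proof is given in the Appendix. Part (b) needs no dilute vapor, so it excludes the uptake exponent 0.47 as soon as the loop closes on such an interval. Part (c) determines the whole profile from static data.

All levels are reversible if $\beta w_{ff}\|\mathsf A\|\le4$, where $\mathsf A$ is the adjacency operator of $\mathcal C$. Indeed, for $\delta_i=\rho_i^+-\rho_i^-$ the static equations give $4\delta_i<\beta w_{ff}\sum_{j/i}\delta_j$ wherever $\delta_i>0$. Multiplying by $\delta_i$ and averaging over large boxes forces $\delta=0$. Since $\|\mathsf A\|\le8$, this covers all $T\ge T_c=2w_{ff}/k_B$, and a range below $T_c$ when $\|\mathsf A\|<8$.

## IV. Conclusion

For the mean-field lattice gas in a semi-infinite homogeneous solid we have shown the following.

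1. At every temperature, the front obeys the LW law if and only if the pore network conducts, and its prefactor is of order $\sqrt\sigma$.
2. The precursor zone grows as $\sqrt t$. So does the uptake, if the initial vapor is dilute enough or under the loop-closure condition of Theorem 4(b).
3. The width exponent is 1/2 for any density interval wider than the opening of the loop.
4. The local states are bounded by the adsorption and desorption states. Outside the loop they equal the adsorption states and obey Darcy's law. Inside it they can be much denser.

Some questions remain open. We have not determined which state an aerogel selects inside the loop. We have also not found the width exponent for intervals narrower than $\Delta$, which may include the interval used at low temperature in Ref. [1]. The lower bound on the front allows a small fraction of exceptional times. Finally, we do not estimate when the asymptotic regime begins, so a broad fractal range may still produce a long transient.

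## Appendix: Derivation of the macroscopic equation

**Weak limits.** Apply Lemma 1 with $\varphi_i=e^{-\kappa|\epsilon i-x_0|}$ and $0<\kappa\le1$. For every solid and every $x_0$,

$$\int_0^\tau\epsilon\sum\varphi_i(u_i-u_j)^2\,d\tau'\le C\kappa^{-3}(1+\tau). \tag{A1}$$

Write $\mathcal E^\epsilon(\tau')$ for the integrand with $\kappa=1$ and $x_0=0$.

The rescaled current $\epsilon^{-1}\sum_{j\text{ above }i}J_{ij}(j-i)$ is then bounded in $L^2_{\rm loc}$, so the density is weakly equicontinuous in $\tau$. This gives the weak limits and the continuity equation. The density converges at every $\tau$, and $n(\cdot,0)=\theta_0$.

We shall use the following consequence of Eq. (A1), Markov's inequality and dominated convergence.

(P) Suppose that a bounded quantity tends to zero, at each fixed $\tau$, along every sequence on which $\mathcal E^\epsilon(\tau)$ is bounded. Then it tends to zero in $L^1_{\rm loc}(d\tau)$.

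**Spatial compactness.** We need a Rellich-type property and include a proof for completeness. If $\mathcal E^\epsilon(\tau)$ is bounded, then along a subsequence $\eta_i|u_i-v(x)|\to0$ in $L^1_{\rm loc}(\mathbb R^3)$ for some $v$.

Since $K[1]$ is invertible, there are flows $I^k\in\mathcal S$ with mean currents $\mathbf e_k$, $k=1,2,3$. Let $\zeta_L$ be a smooth mollifier of radius $L$. Summing over all of $\mathcal C$, define

$$\tilde u(y)=\frac1\phi\sum_iu_i\zeta_L(y-i),\qquad Q^k(y)=\sum_{ij}\frac{u_i+u_j}2\,I^k_{ij}\,(j-i)\int_0^1\zeta_L\big(y-i-s(j-i)\big)\,ds .$$

As $I^k$ is divergence-free,

$$\operatorname{div}Q^k=\tfrac12\sum_{ij}I^k_{ij}(u_j-u_i)\,[\zeta_L(y-i)+\zeta_L(y-j)].$$

In the variable $x=\epsilon y$, this divergence is bounded in $L^1_{\rm loc}$ uniformly for $L\le1/\epsilon$, by the Cauchy–Schwarz inequality and the ergodic theorem.

For fixed $L$, the oscillation of $u$ over the pore sites within distance $L+2$ of $y$ tends to zero in measure. Indeed, these sites are joined within a radius $L'$, except for a fraction of the points $y$ that vanishes as $L'\to\infty$, and the mean bond difference is $O(\epsilon)$.

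For $u\equiv1$, the ergodic theorem gives $\tilde u\to1$ and $Q^k\to\mathbf e_k$ in mean square as $L\to\infty$. Combine these facts, using the uniform integrability of $(I^k)^2$, and let $L\to\infty$ slowly as $\epsilon\to0$. Then $Q^k-\tilde u\mathbf e_k$ and $\eta_i(u_i-\tilde u)$ tend to zero in $L^2_{\rm loc}$.

For a smooth cutoff $\chi$, write

$$\chi\tilde u=\sum_k\partial_k\nabla^{-2}\operatorname{div}(\chi Q^k)+\sum_k\partial_k\nabla^{-2}\operatorname{div}\big[\chi(\tilde u\mathbf e_k-Q^k)\big].$$

The second sum tends to zero in $L^2$ by Plancherel's theorem. The first is a convolution of locally integrable kernels with functions that have fixed compact support and are bounded in $L^1$. It is therefore precompact in $L^1_{\rm loc}$, which proves the property.

**The state.** Suppose that $u_j\ge u$ at all pore sites within $m$ steps of $i$, none of them in the reservoir. Induction gives $\rho_i\ge(\mathcal M_u^m0)_i$.

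Let $\epsilon\to0$ and then $m\to\infty$. For each rational $u$, we find $(\rho_i^-(u)-\rho_i)_+\to0$ in $L^1_{\rm loc}$ on $\{v>u,\,z>0\}$. Likewise $(\rho_i-\rho_i^+(u))_+\to0$ on $\{v<u,\,z>0\}$. Hence

$$R_-(v)\le n\le R_+(v). \tag{A2}$$

On $\mathcal A$, strict monotonicity forces $v=R^{-1}(n)$, whatever the subsequence. By (P), $u_i\to\bar u=R^{-1}(n)$ strongly there.

Split $\mathcal A$ into countably many pieces, on each of which $\bar u$ lies between rationals $u'<u''$ with $R_+(u'')-R_-(u')<\delta$. On each piece, both $\rho_i$ and $\rho^-_i(\bar u)$ are asymptotically enclosed by $\rho_i^-(u')$ and $\rho_i^+(u'')$. Letting $\delta\to0$ proves the convergence of the state. The conductances are Lipschitz in $\rho$, so on each piece they differ from $a(u')$ by $O(\delta)$ in the mean.

**The current.** We use stochastic two-scale convergence [10,16]. Pair the bond fields $\epsilon^{-1}(u_j-u_i)$ and $\epsilon^{-1}J_{ij}$ with products $\zeta(x,\tau)B_{ij}$, where $\zeta$ is smooth and compactly supported and $B$ is stationary. It suffices to take $B$ in a countable dense family adapted to $\mathcal P$, $\mathcal S$ and the $a(u')$.

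By Eq. (A1), the ergodic theorem and a diagonal extraction, these pairings converge to $\iint\zeta\,(\mathsf G,B)$ and $\iint\zeta\,(\mathsf J,B)$. Here $\mathsf G(x,\tau)$ and $\mathsf J(x,\tau)$ are square-integrable stationary bond fields, and $\mathbf J$ is the mean current of $\mathsf J$. They have three properties.

- For $B\in\mathcal S$, summation by parts, spatial compactness and (P) give $(\mathsf G,B)=(\widehat{\nabla\bar u},B)$. Taking $B=I^k$ shows that $\nabla\bar u$ is square integrable with every weight $e^{-\kappa|x|}$, so $\bar u=\frac12$ on $z=0$. For general $B$ we obtain $\mathsf G-\widehat{\nabla\bar u}\in\mathcal P$.
- Test Eq. (2) with $\epsilon\psi_i\zeta$, where $\psi$ is bounded and stationary and $\zeta$ is supported in $z>0$, $\tau>0$. The time-derivative term is $O(\epsilon)$, so $(\mathsf J,\nabla\psi)=0$. Thus $\mathsf J\in\mathcal S$.
- On $\mathcal A$, the strong approximation of the conductances gives $\mathsf J=-a(\bar u)\mathsf G$.

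On $\mathcal A$ these are the Euler–Lagrange equations of Eq. (4) with $\mathbf e=\nabla\bar u$. This proves Theorem 4(a).

**The uptake.** Let $\zeta=e^{-\kappa|x|}$ and $\tau\le1$, and define

$$\Gamma^\epsilon(\tau)=\kappa^2\epsilon^3\sum_{z_i=0}\zeta(\epsilon i)\int_0^{\tau/\epsilon^2}J_{ij}\,dt .$$

Its mean is $(2\pi+o(1))\,\epsilon\Gamma(\tau/\epsilon^2)$. Testing Eq. (2) with $\zeta\,(1-z)_+$ and using Eq. (A1) on unit cubes gives $|\Gamma^\epsilon|\le C$. Testing with $\zeta$ shows that $\Gamma^\epsilon$ converges to

$$\Gamma^0(\tau)=\kappa^2\Big[\int\zeta\,(n-\theta_0)-\int_0^\tau\!\!\int\mathbf J\cdot\nabla\zeta\Big],$$

where the space integrals run over $z>0$.

For part (b), let $g$ rise linearly from 0 at $u_1$ to 1 at $u_2$. Define $h$ by $h(R(u))=g(u)$ on this interval, and extend both functions by constants. Then $h$ is Lipschitz and nondecreasing. Its primitive $H(n)=\int_0^nh$ is convex, with $H\ge c'h^2$ and $H(\theta_0)=0$.

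By Eq. (A2), $g(u_i)\to h(n)$ strongly. The argument used for $\bar u$ shows that $h=h(n)$ has a weighted square-integrable gradient and equals 1 on $z=0$. Where $0<h<1$, Eq. (14) applies with $\bar u=u_1+(u_2-u_1)h$. Therefore $-\mathbf J\cdot\nabla h\ge c'|\nabla h|^2$ almost everywhere.

Following Ref. [17], multiply backward time differences of the continuity equation by $\zeta(h-1)$, setting $n=\theta_0$ and $\mathbf J=0$ for negative times. The convexity of $H(n)-n$ gives, for almost every $\tau$,

$$\Gamma^0(\tau)\ge\kappa^2\Big[\int\zeta H(n)-\int_0^\tau\!\!\int\mathbf J\cdot\nabla(\zeta h)\Big]\ge c'Y(\tau)+c'\int_0^\tau Z-C\Big(\kappa\int_0^\tau Y\Big)^{1/2}.$$

Here $Y=\kappa^2\int\zeta h^2$ and $Z=\kappa^2\int\zeta|\nabla h|^2$, and the last term comes from Eq. (A1).

Since $\Gamma^0\le C$, it follows that $Y\le C'$ uniformly in $\kappa$. Integrating $\partial_z(\zeta h^2)$ gives $2\pi\le2\sqrt{YZ}+\kappa Y$, so $Z\ge c'$ for small $\kappa$. For a small fixed $\kappa$, continuity in $\tau$ now yields $\Gamma^0(1)\ge c''>0$ for every subsequential limit. Fatou's lemma proves part (b).

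**The reversible case.** Now $\mathcal A$ is the whole domain. Put $\Phi(u)=\int_0^uK_{zz}$. Cubic symmetry gives $K=K_{zz}\,\mathrm{diag}(\frac14,\frac14,1)$ in our units, and for a periodic solid the limits do not depend on the horizontal coordinates. In either case

$$\partial_\tau R(\bar u)=\tilde\nabla^2\Phi(\bar u),\qquad\tilde\nabla=(\tfrac12\partial_x,\tfrac12\partial_y,\partial_z).$$

Uniqueness follows by Oleinik's method [18]. For two solutions, let $\delta R$ and $\delta\Phi$ be the differences, and put $P=\int_0^\tau\delta\Phi$, so that $\delta R=\tilde\nabla^2P$. Testing with $\zeta\,\delta\Phi$, where $\kappa=1$, gives

$$\int\zeta\,\delta R\,\delta\Phi+\frac12\frac d{d\tau}\int\zeta|\tilde\nabla P|^2\le\int\zeta\,|\delta\Phi|\,|\tilde\nabla P| .$$

Since $\delta R\,\delta\Phi\ge c'(\delta\Phi)^2$, Gronwall's lemma gives $P=0$. The problem is invariant under horizontal translations and diffusive scaling. Hence $\bar u=f(z/\sqrt\tau)$, with $f$ continuous and satisfying the differential equation in (15) weakly.

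Put $\mathcal J=-\Phi(f)'$. For any constant $r$,

$$\big[\mathcal J-\tfrac12\xi\,(R(f)-r)\big]'=-\tfrac12\,(R(f)-r),$$

so $\mathcal J$ is continuous.

Suppose that $f(\xi_1)=f(\xi_2)$ and that $f$ is larger in between. Taking $r=R(f(\xi_1))$ gives $\mathcal J(\xi_2)<\mathcal J(\xi_1)$, whereas $\mathcal J(\xi_1)\le0\le\mathcal J(\xi_2)$. A dip is excluded in the same way. Thus $f$ is monotone, and the initial condition gives $R(f(\infty))=\theta_0$.

Finally, $d\mathcal J=\frac12\xi\,dR(f)\le0$, so $\mathcal J$ decreases to zero. Hence $f$ decreases strictly until it reaches its limit, and $2\mathcal J(0)=S$. The entrance current is $\mathcal J(0)/\sqrt\tau$, so $\Gamma^0(1)=2\pi S$. Dominated convergence gives $\Gamma(t)/\sqrt t\to S$. ∎
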